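\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{MTP}{Mass Transference Principle}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Up}{\Upsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf A short proof of the Mass Transference Principle for systems of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Mass Transference Principle for systems of linear forms, due to Allen and Beresnevich, in its full generality. We show that a cover of the relevant $\limsup$ set by open balls of finite total $f$-volume has to cover Lebesgue almost every point of the ambient ball. This follows from one volume estimate, the Lebesgue differentiation theorem and the fact that nested non-empty compact sets have a common point. No Cantor set, mass distribution or theory of Hausdorff content is needed.
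\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}\/: Primary 11J83, 28A78; Secondary 11K60, 28A15}

\section{Introduction}

The purpose of this paper is to give a short, self-contained proof of the main theorem of Allen and Beresnevich \cite{AB}, which extends the Mass Transference Principle from balls to neighbourhoods of planes.

Many sets in Diophantine approximation have the form $\limsup E_j$, that is, they consist of the points lying in infinitely many of some simple sets $E_j$. Theorems of Khintchine type give the Lebesgue measure of such a set, and theorems of Jarn\'{\i}k type give its Hausdorff measures $\cH^f$ (the definitions are recalled in \S\ref{HM}). Beresnevich and Velani \cite{BV} found that, for balls, the second kind of theorem can be deduced from the first.

\begin{MTP}
Let $f$ be a dimension function with $r^{-k}f(r)$ monotonic, let $\x_j\in\R^k$ and let $r_j\to0$. If $\limsup B(\x_j,f(r_j)^{1/k})$ contains Lebesgue almost every point of $\R^k$, then
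$\cH^f(B\cap\limsup B(\x_j,r_j))=\cH^f(B)$ for every ball $B$.
\end{MTP}

For systems of linear forms, the points $\x_j$ have to be replaced by planes. Fix integers $l\ge0$ and $m\ge1$, put $k:=l+m$, and equip $\R^k$ with an arbitrary norm $\|\cdot\|$, to which all balls and distances refer. For an affine plane $R$ and $\delta\ge0$ write
\[
\Delta(R,\delta):=\{\x\in\R^k:\dist(\x,R)<\delta\}.
\]
Let $(R_j)_{j\in\N}$ be a sequence of affine planes of dimension $l$, let $\Up=(\Up_j)_{j\in\N}$ be a sequence of non-negative numbers tending to $0$, and put
\[
\La(\Up):=\limsup_{j\to\infty}\Delta(R_j,\Up_j).
\]
Beresnevich and Velani \cite{BVslicing} proved the next statement under a transversality condition on the planes. The version without this condition was posed as \cite[Conjecture~E]{BBDV} and established as \cite[Theorem~1]{AB}.

\begin{theorem}[Allen--Beresnevich]\label{main}
Let $(R_j)$ and $\Up$ be as above and let $\Om$ be a ball in $\R^k$. Assume that $f$ and $g(r):=r^{-l}f(r)$ are both dimension functions and that $r^{-k}f(r)$ is monotonic. If
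\begin{equation}\label{hyp}
\cH^k\big(B\cap\La(g(\Up)^{1/m})\big)=\cH^k(B)\qquad\text{for every ball }B\subset\Om,
\end{equation}
then
\[
\cH^f\big(B\cap\La(\Up)\big)=\cH^f(B)\qquad\text{for every ball }B\subset\Om.
\]
\end{theorem}

The case $l=0$ is the Mass Transference Principle for balls. The proof in \cite{AB}, like that in \cite{BV}, uses covering lemmas to build a Cantor subset of $\La(\Up)$ with levels and sub-levels, places a measure on it, and estimates the measure of an arbitrary ball. Allen and Baker \cite{ABaker} extended the theorem to neighbourhoods of more general sets, and Koivusalo and Rams \cite{KR} and Zhong \cite{Zhong} treated arbitrary open subsets of balls. Hussain and Simmons \cite{HS} gave a much shorter proof for balls by way of a general criterion for $\limsup$ sets of open sets. Their criterion is itself proved by constructing a measure on a tree of balls.

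Closest to the present paper are the approaches of Eriksson-Bique \cite{EB} and He \cite{He} through Hausdorff content, which are related to Falconer's sets with large intersection \cite{Falconer}. In particular, \cite[Corollary~2.7]{He} recovers the theorem of Allen and Baker. This route has three stages. One bounds from below the content of a piece of $\Delta(R_j,\Up_j)$. One then proves a general theorem turning such bounds into a content bound for the $\limsup$ set in every ball. Finally, one passes from content to measure. Most of the work lies in the general theorem.

Our proof keeps the volume computation behind the first stage, but it needs no such general theorem. Instead, we prove directly the following qualitative statement, from which Theorem~\ref{main} follows in a few lines.

\begin{theorem}\label{cover}
Assume the hypotheses of Theorem~\ref{main} and that $\lim_{r\to0}r^{-k}f(r)\in(0,\infty]$. Let $B\subset\Om$ be a ball and let $(D_i)$ be a countable family of open balls with radii $r_i\le1$ such that $\sum_i f(r_i)<\infty$. If the balls $D_i$ cover $B\cap\La(\Up)$, then they cover Lebesgue almost all of $B$.
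\end{theorem}

The idea is to spread the cost $f(r_i)$ of each ball evenly over $D_i$. This gives an integrable function which vanishes on the uncovered set. Near a Lebesgue point in that set, too little of the cost is available to cover a piece of $\Delta(R_j,\Up_j)$. Hence an uncovered set of positive measure still has positive measure inside some $\Delta(R_j,\Up_j)$, and repeating this step leads to an uncovered point of $\La(\Up)$. Only positivity of measure is passed from one step to the next, so there are no constants to control in the iteration and no disjoint families of balls to select.

Several ingredients have precedents. The volume computation in Case~1 of Lemma~\ref{volume} is the standard one behind the content bound just mentioned; compare also \cite[\S5.5]{AB}. Arguing at a density point of the uncovered set is the method of Cassels' lemma \cite{Cassels} (see also \cite[Lemma~4]{BVzero}), in which sets are shrunk by a bounded factor. The iteration is the usual proof of Baire's theorem, and nested balls also serve to produce points of $\limsup$ sets in \cite{EB}. What is new here, to the best of our knowledge, is the reduction to Theorem~\ref{cover} and its proof by differentiating the cost of the cover.

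Section~\ref{application} illustrates the two theorems and is not used afterwards. Section~\ref{prelim} recalls some standard facts, Section~\ref{lemmas} contains the two lemmas on which the argument rests, and Section~\ref{proof} completes the proofs.

\section{An application of Theorems \ref{main} and \ref{cover}}\label{application}

Let $n,m\ge1$ and $\tau>n/m$. Regard $\Om:=[0,1]^{nm}$ as a ball in the space of $n\times m$ matrices with the supremum norm. Let $\cA(\tau)$ be the set of $\x\in\Om$ for which
\[
\|\q\x+\p\|_\infty<\|\q\|_\infty^{-\tau}
\]
has infinitely many solutions $(\p,\q)\in\Z^m\times(\Z^n\setminus\{\mathbf0\})$. For the pairs with $\|\p\|_\infty\le n\|\q\|_\infty+1$, which are the only ones that can occur, put
\[
R_{\p,\q}:=\{\x:\q\x+\p=\mathbf0\}\qquad\text{and}\qquad\Up_{\p,\q}:=\|\q\|_\infty^{-\tau}/\|\q\|_1 .
\]
Since $\dist(\x,R_{\p,\q})=\|\q\x+\p\|_\infty/\|\q\|_1$, we have $\cA(\tau)=\Om\cap\La(\Up)$. Take $l=m(n-1)$ and $f(r)=n^mr^s$, where $s:=l+\frac{m+n}{\tau+1}<nm$. Then
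\[
g(\Up_{\p,\q})^{1/m}=n\,\Up_{\p,\q}^{(1+n/m)/(1+\tau)}\ge\|\q\|_\infty^{-n/m}/\|\q\|_1,
\]
so \eqref{hyp} holds by Dirichlet's theorem. Theorem~\ref{main} now gives the known fact that $\cH^s(\cA(\tau))=\infty$ (see \cite{DV}). Theorem~\ref{cover} shows that, although $\cA(\tau)$ is Lebesgue null, open balls of radii $r_i\le 1$ with $\sum r_i^s<\infty$ can cover it only by covering almost all of the cube.

\section{Preliminaries to the proof of Theorem \ref{main}}\label{prelim}

From now on $f$ and $g$ are as in Theorem~\ref{main}. We write $|X|$ for the Lebesgue measure of $X\subset\R^k$, normalised so that the open ball $B(\x,r)$ has measure $r^k$. The constants implied by $\ll$ and $\gg$ depend only on $k$, the norm and $f$.

\subsection{Hausdorff measures}\label{HM}

A \emph{dimension function} is a non-decreasing, left continuous function $f:[0,\infty)\to[0,\infty)$ with $f(r)\to0$ as $r\to0$. In particular $f(0)=0$. The \emph{$f$-volume} of a ball of radius $r$ is $f(r)$. For $X\subset\R^k$ and $\ve>0$, let $\cH^f_\ve(X)$ be the infimum of $\sum_if(r_i)$ over all countable covers of $X$ by open balls of radii $r_i\le\ve$. Then $\cH^f(X):=\sup_{\ve>0}\cH^f_\ve(X)$, and we write $\cH^s$ when $f(r)=r^s$.

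The measure $\cH^k$ is comparable to Lebesgue measure. Thus \eqref{hyp} says that almost every point of $\Om$ lies in the Borel set $\La(g(\Up)^{1/m})$. Put
\[
\phi(r):=r^{-k}f(r)=r^{-m}g(r)\qquad\text{and}\qquad\kappa:=\lim_{r\to0}\phi(r)\in[0,\infty].
\]
It is immediate from the definition that
\begin{equation}\label{finite}
\cH^f(X)=\kappa\,\cH^k(X)\qquad\text{if $\kappa<\infty$ and $X$ is bounded.}
\end{equation}
Covering by closed balls would give the same measure. When $\phi$ is non-increasing this is because $f(\lambda r)\le\lambda^kf(r)$ for all $\lambda>1$, and otherwise it follows from \eqref{finite}.

The monotonicity of $\phi$ will be used in the following form: if $\kappa>0$, then
\begin{equation}\label{phi}
\phi(r)\gg\phi(t)\gg1\qquad\text{for }0<r\le t\le1.
\end{equation}
Indeed, if $\phi$ is non-increasing then $\phi(r)\ge\phi(t)\ge f(1)>0$. If $\phi$ is non-decreasing then $\kappa\le\phi\le f(1)$ on $(0,1]$.

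\subsection{Two facts about Lebesgue measure}

Let $R$ be a plane of dimension $l$, let $\delta>0$ and let $D$ be a ball of radius $r$. Then
\begin{align}
|D\cap\Delta(R,\delta)|&\ll r^l\delta^m,\label{upper}\\
|D\cap\Delta(R,\delta)|&\gg r^l\min\{r,\delta\}^m\qquad\text{if $D$ is centred on $R$.}\label{lower}
\end{align}
As all norms are equivalent, it is enough to check this for the Euclidean norm, and then we may take $R=\R^l\times\{\mathbf0\}$. The intersection lies in a box with $l$ sides $2r$ and $m$ sides $2\delta$. If $D$ is centred on $R$, it contains a box with $l$ sides $r/\sqrt k$ and $m$ sides $\min\{r,\delta\}/\sqrt k$.

The second fact is a special case of the Lebesgue differentiation theorem \cite[Corollary~2.14]{Mattila}. In this form it plainly does not depend on the choice of norm.

\begin{lemma}[Lebesgue]\label{lebesgue}
Let $h:\R^k\to[0,\infty]$ be integrable. At almost every point $\x$ with $h(\x)=0$ we have
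\begin{equation}\label{point}
\lim_{t\to0}\frac1{t^k}\int_{B(\x,t)}h=0.
\end{equation}
\end{lemma}

\section{The positive measure lemma}\label{lemmas}

Throughout this section we assume that $\kappa>0$. We first bound the proportion of a piece of $\Delta(R,\delta)$ that a single ball can cover.

\begin{lemma}\label{volume}
Let $R$ be a plane of dimension $l$, let $0<\delta\le1$ and put $\rho:=g(\delta)^{1/m}$. Let $\x\in\Delta(R,\rho)$ and $S:=B(\x,2\rho)\cap\Delta(R,\delta)$. Then $|S|>0$, and every open ball $D$ of radius $r\le1$ satisfies
\begin{equation}\label{key}
\frac{|D\cap S|}{|S|}\ll\phi(r)\,\frac{|D\cap B(\x,6\rho)|}{\rho^k}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\rho^m=\phi(\delta)\delta^m$, so $\rho\gg\delta$ by \eqref{phi}. Choose $\z\in R$ with $\|\x-\z\|<\rho$. Then $B(\z,\rho)\subset B(\x,2\rho)$, and \eqref{lower} gives
\begin{equation}\label{S}
|S|\gg\rho^l\delta^m=\frac{\rho^k}{\phi(\delta)}.
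\end{equation}
We may suppose that $D\cap S$ contains a point $\y$. Any ball of radius at most $2\rho$ which contains $\y$ lies in $B(\x,6\rho)$.

\medskip
\noindent\emph{Case 1: $r\le2\rho$.} Here $D\subset B(\x,6\rho)$, so the right-hand side of \eqref{key} equals $f(r)/\rho^k$. By \eqref{S}, it suffices to show that $|D\cap S|\ll f(r)/\phi(\delta)$. If $r\le\delta$, then \eqref{phi} gives
\[
|D\cap S|\le r^k=\frac{f(r)}{\phi(r)}\ll\frac{f(r)}{\phi(\delta)}.
\]
If $r>\delta$, then \eqref{upper} and the monotonicity of $g$ give
\[
|D\cap S|\ll r^l\delta^m=\frac{r^lg(\delta)}{\phi(\delta)}\le\frac{r^lg(r)}{\phi(\delta)}=\frac{f(r)}{\phi(\delta)}.
\]

\noindent\emph{Case 2: $r>2\rho$.} Contracting $D$ towards $\y$ by the factor $2\rho/r$ gives a ball of radius $2\rho$ which contains $\y$ and, by convexity, lies in $D$. Hence $|D\cap B(\x,6\rho)|\ge(2\rho)^k$. By \eqref{phi} the right-hand side of \eqref{key} is $\gg1$, while the left-hand side is at most $1$.
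\end{proof}

The next lemma is the only place where \eqref{hyp} is used.

\begin{lemma}\label{positive}
Assume \eqref{hyp}. Let $U$ be a countable union of open balls $D_i$ with radii $r_i\le1$ such that $\sum_if(r_i)<\infty$. If $V\subset\Om$ is open and $|V\setminus U|>0$, then
\[
\big|\big(V\cap\Delta(R_j,\Up_j)\big)\setminus U\big|>0\qquad\text{for infinitely many }j.
\]
\end{lemma}

\begin{proof}
The function
\[
h:=\sum_i\phi(r_i)\,\mathbf 1_{D_i}
\]
vanishes outside $U$, and $\int h=\sum_if(r_i)<\infty$. Put $\rho_j:=g(\Up_j)^{1/m}$, so that $\rho_j\to0$. Since $|V\setminus U|>0$, Lemma~\ref{lebesgue} and \eqref{hyp} provide a point $\x\in V\setminus U$ which satisfies \eqref{point} and for which the set
\[
J:=\{j\in\N:\x\in\Delta(R_j,\rho_j)\}
\]
is infinite. If $j\in J$ then $\rho_j>0$, and hence $\Up_j>0$. For all large $j\in J$ we also have $\Up_j\le1$ and
\[
S_j:=B(\x,2\rho_j)\cap\Delta(R_j,\Up_j)\subset V\cap\Delta(R_j,\Up_j).
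\]
Apply Lemma~\ref{volume} to each $D_i$ and sum over $i$. This gives $|S_j|>0$ and
\[
\frac{|U\cap S_j|}{|S_j|}\ll\frac1{\rho_j^k}\sum_i\phi(r_i)\,|D_i\cap B(\x,6\rho_j)|=\frac1{\rho_j^k}\int_{B(\x,6\rho_j)}h .
\]
By \eqref{point}, the right-hand side tends to $0$ as $j\to\infty$ in $J$. Therefore $|S_j\setminus U|>0$ for all large $j\in J$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Covers of $\La(\Up)$: proof of Theorem \ref{cover}}

Put $U:=\bigcup_iD_i$ and suppose that $|B\setminus U|>0$. We shall find a point of $B\cap\La(\Up)$ outside $U$.

Let $V_0$ be the interior of $B$, so that $|V_0\setminus U|>0$, and let $j_0:=0$. We choose open balls $V_n$ and indices $j_n>j_{n-1}$ such that
\begin{equation}\label{nested}
\overline{V_n}\subset V_{n-1}\cap\Delta(R_{j_n},\Up_{j_n})\qquad\text{and}\qquad|V_n\setminus U|>0\qquad(n\ge1).
\end{equation}
Given $V_{n-1}$, Lemma~\ref{positive} supplies $j_n>j_{n-1}$ for which the open set $W:=V_{n-1}\cap\Delta(R_{j_n},\Up_{j_n})$ satisfies $|W\setminus U|>0$. Now $W$ is a countable union of open balls whose closures lie in $W$. At least one of these balls has positive measure outside $U$, and we take it as $V_n$.

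Since $U$ is open, the sets $\overline{V_n}\setminus U$ are compact. By \eqref{nested} they are non-empty and nested, so they have a common point. This point lies in $B$ and in every $\Delta(R_{j_n},\Up_{j_n})$. It therefore belongs to $B\cap\La(\Up)$ but not to $U$, which is a contradiction.\qed

\subsection{Completion of the proof}

Let $B\subset\Om$ be a ball and put $E:=B\cap\La(\Up)$. Since $E\subset B$, we need only show that $\cH^f(B)\le\cH^f(E)$. This is clear if $\cH^f(E)=\infty$. It is also clear if $\kappa=0$, for then $\cH^f(B)=0$ by \eqref{finite}.

So assume that $\kappa>0$ and $\cH^f(E)<\infty$, and take any real $M>\cH^f(E)$. For each $\ve\in(0,1]$ there is a cover of $E$ by open balls $D_i$ with radii $r_i\le\ve$ and $\sum_if(r_i)<M$. By Theorem~\ref{cover}, the set $N:=B\setminus\bigcup_iD_i$ is Lebesgue null. Hence
\[
M>\sum_i\phi(r_i)\,|D_i|\ge|B|\inf_{0<r\le\ve}\phi(r).
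\]
As this holds for every $\ve$, the limit $\kappa$ is finite. Then $\cH^f(N)=0$ by \eqref{finite}, and so
\[
\cH^f_\ve(B)\le\sum_if(r_i)+\cH^f_\ve(N)<M.
\]
Letting $\ve\to0$ and then $M\to\cH^f(E)$ gives $\cH^f(B)\le\cH^f(E)$. This proves Theorem~\ref{main}.\qed

\end{document}
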